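\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Optimal hyperboloidal Strichartz estimates for the one-dimensional wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional wave equation with a potential on a
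hyperboloidal foliation. Donninger and Glogi\'c proved Strichartz estimates
for odd data and smooth even potentials under a spectral assumption. We prove
endpoint estimates and a uniform energy bound with no parity assumption and,
after modulating finitely many modes, with no spectral assumption. This covers
all real potentials with a finite first moment and all complex potentials in
Pavlov's class. The exponents, the constants, and both decay conditions are
shown to be optimal. As an application, every finite-energy solution of the
Bizo\'n--Mach wormhole Yang-Mills model converges to a static one.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Strichartz estimates \cite{Str77} express the decay of waves as
spacetime integrability, which is the form in which decay is needed in
nonlinear problems. On the line they fail in Cartesian coordinates, since a
solution $\chi(t-x)$ of the free equation keeps its shape forever. Such a wave
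does, however, leave through null infinity, and a foliation that reaches null
infinity registers this loss.

Donninger and Glogi\'c \cite{DonGlo20} turned this observation into a theorem,
using methods related to those of \cite{Don17}. They take a smooth even
potential on the compactified slice and odd data. After removing finitely many
growing modes they bound the energy by $C_\epsilon e^{\epsilon s}$. If there
is no eigenvalue on the imaginary axis, they also prove $L^pL^q$ estimates for
$p\in[2,\infty]$ and $q\in[1,\infty)$, and announce a uniform energy bound
without proof. Their argument starts from the Strichartz estimates for odd free
waves, which are false for general free waves, and they leave the problem
without parity open. We are not aware of a later improvement. In Cartesian
coordinates, related results include local decay for inverse power potentials
\cite{DonSch10} and for compactly supported measures \cite{LarSha23}, and Kato
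smoothing \cite{Kat66} for one-dimensional Schr\"odinger operators
\cite{Miz08,Ste17}.

In this paper we remove the parity, smoothness, and spectral assumptions and
determine how far the resulting theorem extends. Transport along null rays
reduces all estimates to an $L^2$ bound in time on a compact spatial interval.
That bound follows from Plancherel's theorem and requires no oscillatory
integrals. An eigenvalue on the imaginary axis cannot be projected away. We
remove it by a mode with time-dependent amplitude, obtained by applying a
rational filter to the solution at a single point.

\subsection{Main results}
As in \cite{BizMac17,DonGlo20} we set $s=t-\log\cosh x$ and $y=\tanh x$. Then
$\partial_t^2-\partial_x^2=(1-y^2)\Box$, where
\[ \Box:=\partial_s^2+2y\partial_s\partial_y+\partial_s-\partial_y(1-y^2)\partial_y, \]
and we study
\begin{equation}\label{eq:main}
\begin{cases}
(\Box+V(y))u(s,y)=F(s,y) & (s,y)\in(0,\infty)\times(-1,1)\\
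u(0,\cdot)=f,\quad \partial_su(0,\cdot)=g.
\end{cases}
\end{equation}
We pass freely between $x$ and $y$; primes on functions of $y$ denote
$\partial_y$. The potential in Cartesian coordinates is $U(x):=(1-y^2)V(y)$,
so that $U\,dx=V\,dy$. We write $\mb u:=(u,\partial_su)$. A \emph{solution} is
a distributional solution with
$\mb u\in C([0,\infty),H^1_{\rm loc}\times L^2_{\rm loc})$. It exists and is
unique for any $V\in L^1_{\rm loc}(-1,1)$, see Lemma \ref{lem:wp}.

\begin{definition}
The \emph{energy space} $\mc H$ consists of all pairs $(f,g)$, with $f$ locally
absolutely continuous, such that
\[ \|(f,g)\|_{\mc H}^2:=|f(0)|^2+\int_{-1}^1(1-y^2)|f'(y)|^2dy+\int_{-1}^1|g(y)|^2dy<\infty. \]
We say that $f$ has finite energy if $(f,0)\in\mc H$. Sources are taken from
$\mc N:=L^1_yL^2_s+L^1_sL^2_y$, and we abbreviate
$N:=\|(f,g)\|_{\mc H}+\|F\|_{\mc N}$. Finally,
\[ \ell(y):=1-\log(1-|y|)\simeq\langle x\rangle. \]
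\end{definition}

For odd data this is the norm of \cite{DonGlo20}. By Cauchy-Schwarz,
$|f|\lesssim\ell^{1/2}\|(f,0)\|_{\mc H}$.

\begin{definition}
A potential $V:(-1,1)\to\C$ is \emph{admissible} if $\int_{-1}^1|V|\ell\,dy<\infty$,
i.e., if $\langle x\rangle U\in L^1(\R)$. We denote by $\Sigma_V$ the set of all
$\lambda\in\C$ with $\Re\lambda\geq0$ for which
\[ P(\lambda)\phi:=-((1-y^2)\phi')'+\lambda(2y\phi'+\phi)+\lambda^2\phi+V\phi=0 \]
has a nontrivial solution of finite energy.
\end{definition}

All our estimates derive from one pointwise bound.

\begin{definition}
A nonnegative $a\in L^2(\R)$ is a \emph{majorant} of $u$ if, for all $s\geq0$ and
$y\in(-1,1)$,
\[ |u(s,y)|\leq\int_{s-1}^{s+\ell(y)}a(\xi)d\xi,\qquad
\|\mb u(s)\|_{\mc H}\leq\|a\|_{L^2(s-1,\infty)}. \]
Its \emph{size} is $\|a\|_{L^2(\R)}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $V$ be admissible and suppose that at least one of the following holds:
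\begin{itemize}
\item[(A)] $V$ is real-valued;
\item[(B)] $\int_{-1}^1|V|e^{\delta\sqrt\ell}dy<\infty$ for some $\delta>0$;
\item[(C)] $\Sigma_V\cap i\R=\emptyset$.
\end{itemize}
Then the following statements hold, with a constant $C$ that depends only on $V$.
\begin{enumerate}
\item The set $\Sigma_V$ is finite. To each $\lambda\in\Sigma_V$ there belong a
number $n(\lambda)\in\N$ and bounded functions
$\phi_{\lambda,0},\dots,\phi_{\lambda,n(\lambda)-1}$ of finite energy that form
a Jordan chain of $P$. In case {\rm(A)} we have
$\Sigma_V\cap i\R\subset\{0\}$, and $n(0)=1$ if $0\in\Sigma_V$.
\item For $(f,g)\in\mc H$ and $F\in\mc N$, the solution of Eq.~\eqref{eq:main}
satisfies $\mb u\in C([0,\infty),\mc H)$ and
\begin{equation}\label{eq:dec}
u(s,y)=\sum_{\lambda\in\Sigma_V}\sum_{k=0}^{n(\lambda)-1}
[(\partial_s-\lambda)^kc_\lambda](s)\,\phi_{\lambda,k}(y)+\widetilde u(s,y),
\end{equation}
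where $c_\lambda$ depends linearly on $(f,g,F)$. If $\Re\lambda>0$, then
$e^{-\lambda s}c_\lambda(s)$ is a polynomial of degree less than $n(\lambda)$
with coefficients bounded by $CN$. If $\Re\lambda=0$, then
$c_\lambda^{(j)}(0)=0$ for $j\leq n(\lambda)$ and
\[ \|(\partial_s-\lambda)^{n(\lambda)}c_\lambda\|_{H^1(0,\infty)}\leq CN. \]
\item The radiation $\widetilde u$ has a majorant of size at most $CN$. In
particular, $\|\widetilde{\mb u}(s)\|_{\mc H}\leq CN$ for all $s\geq0$, and
$\widetilde{\mb u}(s)\to0$ in $\mc H$ as $s\to\infty$.
\item For all $p\in[2,\infty]$ and $q\in[1,\infty)$,
\[ \big\|\ell^{-\frac12-\frac1p}\widetilde u\big\|_{L^p(0,\infty)L^\infty(-1,1)}\leq CN,
\qquad
\|\widetilde u\|_{L^p(0,\infty)L^q(-1,1)}\leq Cq^{\frac12+\frac1p}N. \]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (B) holds for every complex $V\in L^r(-1,1)$ with $r>1$. Thus the
theorem applies to all smooth potentials, regardless of parity and spectrum.
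Under (C), only the growing modes are removed in Eq.~\eqref{eq:dec}. For $V=0$
the decomposition reads $u=c_0(s)+\widetilde u$ with $c_0'\in H^1(0,\infty)$.
The estimates of \cite{DonGlo20}, and the energy bound announced there, follow
by taking odd parts, see Remark \ref{rem:parity}.
\end{remark}

Our second result concerns optimality. Let $u_{f,g}$ be the solution of
Eq.~\eqref{eq:main} with $F=0$. For a finite-dimensional space
$\mc E\subset L^\infty(-1,1)$ and $p,q\in[1,\infty]$, let
$K_{p,q}(\mc E)\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:K}
\big\|\dist_{L^q(-1,1)}(u_{f,g}(s,\cdot),\mc E)\big\|_{L^p_s(0,\infty)}
\leq K_{p,q}(\mc E)\|(f,g)\|_{\mc H}.
\end{equation}
Theorem \ref{thm:main} gives $K_{p,q}(\mc E)\lesssim q^{\frac12+\frac1p}$ for
$p\geq2$ and $q<\infty$ if $\mc E$ is spanned by the $\phi_{\lambda,k}$.

\begin{theorem}\label{thm:sharp}
Let $\mc E\subset L^\infty(-1,1)$ be any finite-dimensional space.
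\begin{enumerate}
\item Let $V$ be admissible. Then $K_{p,q}(\mc E)=\infty$ if $p<2$ or
$q=\infty$. Otherwise $K_{p,q}(\mc E)\geq cq^{\frac12+\frac1p}$ with
$c=c(V,\mc E)>0$.
\item Let $V$ be admissible, $\Sigma_V\cap i\R\neq\emptyset$, and
$p\in[1,\infty]$. Then the bound
$\|u_{f,g}\|_{L^pL^1}\lesssim\|(f,g)\|_{\mc H}$ fails on every closed subspace
of $\mc H$ of finite codimension.
\item Let $V\in L^1(-1,1)$ be real and nonpositive near $y=\pm1$. If $V$ is not
admissible, then $K_{2,1}(\mc E)=\infty$.
\item For every $\beta\in(0,\frac12)$ there is an even complex $V$, independent
of $\mc E$, with $\int_{-1}^1|V|e^{\ell^\beta}dy<\infty$ such that $\Sigma_V$ is
infinite and $K_{p,q}(\mc E)=\infty$ for all $p,q$.
\end{enumerate}
\end{theorem}

\begin{remark}
For admissible $V$, therefore, the Strichartz estimates for $u_{f,g}$ itself
hold on a closed subspace of finite codimension if and only if (C) holds, and
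the same is true of the uniform energy bound. For real $V\in L^1$ that are
nonpositive near the endpoints, the conclusion of Theorem \ref{thm:main} holds
if and only if $V$ is admissible. By part (4), Theorem \ref{thm:main} is false
for general complex admissible $V$. We do not classify the individual complex
potentials outside (B) and (C) for which it remains true.
\end{remark}

\begin{remark}
Condition (B), its use via quasi-analyticity, and the half-line example behind
part (4) are due to Pavlov \cite{Pav67}. We also use the classical theory of
Jost solutions \cite{DeiTru79}. The behavior of their Wronskian at a zero
resonance for real potentials with one moment is due to Klaus \cite{Kla88}.
\end{remark}

\section{Application: Large Yang-Mills fields on wormholes}

\subsection{Setup}
Bizo\'n and Mach \cite{BizMac17} reduce the spherically symmetric, purely
magnetic $\mathrm{SU}(2)$ Yang-Mills equation on a hyperbolic wormhole with
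throat radius $\kappa^{-1/2}$ to
\begin{equation}\label{eq:YM}
\Box u=\kappa(u-u^3).
\end{equation}
On numerical and heuristic grounds they expect every solution to settle down to
a static one. The case of small odd data and $\kappa=1$ is treated in
\cite{DonGlo20}.

\begin{theorem}\label{thm:YM}
Let $\kappa>0$. For all real data in $\mc H$, Eq.~\eqref{eq:YM} has a unique
global solution with $\mb u\in C([0,\infty),\mc H)$, and there is a static
solution $W$ such that $\mb u(s)\to(W,0)$ in $\mc H$. If $0\notin\Sigma_V$ for
$V=\kappa(3W^2-1)$, then $u-W$ has a majorant, and so
$u-W\in L^p(0,\infty)L^q(-1,1)$ for all $p\geq2$ and $q<\infty$. If $\kappa<2$,
this spectral condition always holds and $W\in\{-1,0,1\}$.
\end{theorem}

In particular, for $\kappa<2$ all odd solutions tend to $0$, whatever their
size. In Step 2 below the roles of time and space are exchanged. Komech
\cite{Kom99} used this idea to prove local convergence to static states for
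nonlinearities with compact spatial support.

\subsection{Proof of Theorem \ref{thm:YM}}
We use Theorem \ref{thm:main} and the notation and results of Section
\ref{sec:free}. Constants may depend on the solution.

\emph{Step 1: Energy.} Since $\mc H\subset L^6\times L^2$, Lemma \ref{lem:free}
and a contraction argument give a unique local solution, on a time interval
that depends only on the norm of the data. Set $F:=\kappa(u-u^3)$ for $s\geq0$
and
\[ \zeta_\pm(\xi):=\eta_\pm(\xi)+\int_{-1}^1F(\xi+\log(1\mp z),z)dz. \]
By Eq.~\eqref{eq:rays}, $(D_\pm u)^2$ increases along the ray $\xi_\pm=\xi$ by
$2\int FD_\pm u\,|dz|$. Integrating in $\xi$ and using Eq.~\eqref{eq:energy}, we
obtain
\[ E(T)+\frac14\sum_\pm\int_{-\log2}^{T-\log2}\zeta_\pm^2=E(0),\quad
E:=\frac12\int_{-1}^1\Big[(1-y^2)(\partial_yu)^2+(\partial_su)^2+\frac\kappa2(1-u^2)^2\Big]dy. \]
Hence $u$ is global, $\mb u$ is bounded in $\mc H$, $|u|^2\lesssim\ell$, and
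$\zeta_\pm\in L^2$.

\emph{Step 2: Integrated decay.} For $0\leq y\leq z<1$ set
$s_\pm:=\xi_\pm+\log(1\mp z)$, so that $s-\ell(z)\leq s_+\leq s_-\leq s+1$.
By Eq.~\eqref{eq:rays},
\[ 2\partial_su(s,y)=\eta_+(\xi_+)+\zeta_-(\xi_-)+\int_y^1[F(s_+,z)-F(s_-,z)]dz. \]
We have $|\partial_sF|\lesssim\ell|\partial_su|$ for $s>0$. The jump of $F$ at
$s=0$ contributes only if $s_+<0$, which forces $1-z<e^{-s}$. Thus,
\[ |\partial_su(s,y)|\lesssim|\eta_+(\xi_+)|+|\zeta_-(\xi_-)|+e^{-s/2}
+\int_y^1\ell(z)\int_{(s-\ell(z))_+}^{s+1}|\partial_su(s',z)|ds'dz. \]
For $\epsilon\in(0,1]$ the function
$\nu_\epsilon(y):=\|e^{-\epsilon s}\partial_su(s,y)\|_{L^2_s}$ is bounded, by
Eq.~\eqref{eq:rays} and $|F|\lesssim\ell^{3/2}$. Young's inequality gives
$\nu_\epsilon(y)\leq C+C\int_y^1\ell^2\nu_\epsilon$ with $C$ independent of
$\epsilon$. We apply Gronwall's inequality, let $\epsilon\to0$, and argue
symmetrically for $y\leq0$. This yields $\partial_su\in L^\infty_yL^2_s$.

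\emph{Step 3: Static solutions.} A static solution $W$ of finite energy satisfies
$\partial_x^2W=\kappa\sech^2(x)(W^3-W)$ and grows sublinearly. It is convex
where $W>1$ and concave where $W<-1$, so $|W|\leq1$. Hence $W=W_\alpha$ for some
$\alpha\in[-1,1]$, where
\[ W_\alpha(x)=\alpha+\kappa\int_x^\infty(x'-x)\sech^2(x')(W_\alpha^3-W_\alpha)(x')dx'. \]
The set $S$ of those $\alpha$ that occur is closed. Let $\alpha$ range over a
small complex neighborhood of a point of $S$. We use contraction arguments in
the norm $\sup|W|/\langle x\rangle$ near $x=\pm\infty$, and analytic dependence
on the data in between. They show that $W_\alpha$ exists on $\R$, grows at most
linearly, and that $\partial_xW_\alpha(-\infty)$ is holomorphic in $\alpha$. The
real zeros of this function are precisely the nearby points of $S$. So the
accumulation points of $S$ form a bounded, open, and closed subset of $\R$, and
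$S$ is finite.

Now let $\kappa<2$ and let $\overline W$ be the mean of $W$ over $(-1,1)$. The
Legendre operator has spectral gap $2$, so testing with $W-\overline W$ gives
\[ 2\int(W-\overline W)^2\leq\int(1-y^2)(W')^2
=\kappa\int(W-W^3)(W-\overline W)\leq\kappa\int(W-\overline W)^2. \]
Thus $W\in\{-1,0,1\}$ and $V\in\{-\kappa,2\kappa\}$. Then $-V$ is not among the
Legendre eigenvalues $0,2,6,\dots$, which means $0\notin\Sigma_V$.

\emph{Step 4: Convergence.} The set $\{u(s,\cdot):s\geq0\}$ is precompact in
$L^6$, by Arzel\`a-Ascoli and $|u|^2\lesssim\ell$. By Step 2,
$u(s+\sigma,\cdot)-u(s,\cdot)\to0$ in $L^2$ as $s\to\infty$, uniformly for
$\sigma\in[0,1]$. Passing to the limit in the equation shows that every limit
point is a static solution of finite energy. The limit set is connected, so by
Step 3 it is a single point $W$. For $v:=u-W$ we thus have
$\|\Box v(s,\cdot)\|_{L^2}\to0$. In Eq.~\eqref{eq:rays} for $v$, the source at
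time $s'$ enters only where $1\mp z<2e^{s'-s}$. Hence Eq.~\eqref{eq:mink} gives
\[ \big\|(1\mp y)^{-\frac12}D_\pm v(s,y)\big\|_{L^2_y}
\leq o(1)+\sqrt2\int_0^se^{-\frac{s-s'}2}\|\Box v(s',\cdot)\|_{L^2}ds'\to0. \]
Together with $v(s,\cdot)\to0$ in $L^6$, this proves $\mb v(s)\to0$ in $\mc H$.

\emph{Step 5: The majorant.} Let $0\notin\Sigma_V$. Then (C) holds by Theorem
\ref{thm:main}(1), and $(\Box+V)v=-\kappa(3Wv^2+v^3)$. After a time translation,
$\|\mb v(s)\|_{\mc H}\leq\delta$ for all $s\geq0$, with $\delta$ as small as we
like. Let $A_T:=\sup_y\ell(y)^{-1}\|v(\cdot,y)\|_{L^2(0,T)}<\infty$. The
nonlinearity, cut off to $[0,T]$, has $L^1_yL^2_s$ norm $O(\delta A_T)$. By
Theorem \ref{thm:main}, $v=v^\sharp+\widetilde v$ on $[0,T]$, where
$\widetilde v$ has a majorant of size $O(\delta+\delta A_T)$ and $v^\sharp$ is a
sum of growing modes. Such sums form a finite-dimensional, translation invariant
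space of solutions that decay exponentially as $s\to-\infty$. Therefore,
\[ \sup_y\|v^\sharp(\cdot,y)\|_{L^2(-\infty,T)}\lesssim\|\mb v^\sharp(T)\|_{\mc H}
\leq\|\mb v(T)\|_{\mc H}+\|\widetilde{\mb v}(T)\|_{\mc H}\lesssim\delta+\delta A_T. \]
By Lemma \ref{lem:maj}, $A_T\lesssim\delta+\delta A_T$ uniformly in $T$, so
$A_T$ is bounded for small $\delta$. Undoing the translation, we find
$\Box v\in\mc N$ and $v(\cdot,0)\in L^2$, and Lemma \ref{lem:free} provides the
majorant. \qed

\section{The free equation with a source}\label{sec:free}

\subsection{Transport along null rays}
We introduce
\[ \xi_\pm:=t\pm x=s-\log(1\mp y),\qquad
D_\pm:=\partial_t\pm\partial_x=(1\mp y)\partial_s\pm(1-y^2)\partial_y. \]
Then $2\partial_s=D_++D_-$, $2\partial_y=\frac{1}{1-y}D_+-\frac{1}{1+y}D_-$, and
\begin{equation}\label{eq:energy}
\sum_\pm\frac{|D_\pm u|^2}{1\mp y}=2(1-y^2)|\partial_yu|^2+2|\partial_su|^2.
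\end{equation}
The data are encoded in the incoming profiles $\eta_\pm$, defined by
\[ \eta_\pm(-\log(1\mp y)):=(1\mp y)g(y)\pm(1-y^2)f'(y). \]
By Eq.~\eqref{eq:energy}, $(f,g)\mapsto(f(0),\eta_+,\eta_-)$ is an isomorphism
from $\mc H$ onto $\C\times L^2(-\log2,\infty)^2$. We extend $\eta_\pm$ and $F$
by zero. For $V=0$, d'Alembert's formula reads
\begin{equation}\label{eq:dA}
u(s,y)=f(0)+\frac12\sum_\pm\int_0^{\xi_\pm}\eta_\pm(\xi)d\xi
+\frac12\int_{-1}^1\int_0^{(s-\tau(y,z))_+}F(s',z)ds'dz,
\end{equation}
where $\tau(y,z):=\max_\pm\log\frac{1\mp y}{1\mp z}\geq0$. Differentiation gives
\begin{equation}\label{eq:rays}
D_\pm u(s,y)=\eta_\pm(\xi_\pm)\pm\int_y^{\pm1}F(\xi_\pm+\log(1\mp z),z)dz.
\end{equation}

\begin{lemma}\label{lem:free}
Let $u$ solve Eq.~\eqref{eq:main} with $V=0$, $(f,g)\in\mc H$, and $F\in\mc N$.
Then $\mb u\in C([0,\infty),\mc H)$,
$\|\mb u(s)\|_{\mc H}\lesssim\langle s\rangle^{1/2}N$, and for all $y\in(-1,1)$,
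\[ \|\partial_su(\cdot,y)\|_{L^2(0,\infty)}\lesssim N,\qquad
\|u(\cdot,y)-u(\cdot,0)\|_{L^2(0,\infty)}\lesssim\ell(y)N. \]
If $u(\cdot,0)\in L^2(0,\infty)$, then $u$ has a majorant of size
$O(N+\|u(\cdot,0)\|_{L^2})$.
\end{lemma}

\begin{proof}
Set
\[ b(\xi):=\sum_\pm\Big(|\eta_\pm(\xi)|+\int_{-1}^1|F(\xi+\log(1\mp z),z)|dz\Big). \]
We claim that $\|b\|_{L^2}\lesssim N$. For $F\in L^1_yL^2_s$ this is Minkowski's
inequality. For $F\in L^1_sL^2_y$ we first take $s'=\xi+\log(1\mp z)$ as the
variable of integration, which gives
\begin{equation}\label{eq:mink}
\Big\|\int_{-1}^1|F(\xi+\log(1\mp z),z)|dz\Big\|_{L^2_\xi}
\leq\int_0^\infty\big\|(1\mp z)^{\frac12}F(s',z)\big\|_{L^2_z}ds'.
\end{equation}
By Eq.~\eqref{eq:rays} we have $|D_\pm u|\leq b(\xi_\pm)$, and hence
\begin{gather*}
|\partial_su(s,y)|\leq\tfrac12[b(\xi_+)+b(\xi_-)],\qquad
|u(s,y)-u(s,0)|\leq\frac12\int_{s-\log(1+|y|)}^{s-\log(1-|y|)}b,\\
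\int_{-1}^1\big[(1-y^2)|\partial_yu|^2+|\partial_su|^2\big]dy\leq\int_{s-\log2}^\infty b^2.
\end{gather*}
The interval in the second bound has length at most $\ell(y)$, so the stated
estimates follow. Continuity in $\mc H$ follows by approximating $\eta_\pm$ and
$F$ by test functions. Finally,
$|u(s,0)|\leq\int_s^{s+1}(|u(\cdot,0)|+b)$, so a fixed multiple of
$b+|u(\cdot,0)|$ is a majorant.
\end{proof}

\subsection{From majorants to Strichartz estimates}

\begin{lemma}\label{lem:maj}
If $u$ has a majorant $a$, then
$\|u(\cdot,y)\|_{L^2(0,\infty)}\leq2\ell(y)\|a\|_{L^2}$. Moreover, uniformly in
$p\in[2,\infty]$ and $q\in[1,\infty)$,
\[ \big\|\ell^{-\frac12-\frac1p}u\big\|_{L^pL^\infty}\lesssim\|a\|_{L^2},\qquad
\|u\|_{L^pL^q}\lesssim q^{\frac12+\frac1p}\|a\|_{L^2}. \]
\end{lemma}

\begin{proof}
The first bound is Young's inequality. With the Hardy-Littlewood maximal
function $\mc Ma$ we have $|u|\leq2\ell\,\mc Ma(s)$, and also
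$|u|\leq(2\ell)^{1/2}\|a\|_{L^2}$. As in Hedberg's inequality \cite{Hed72}, we
combine the two bounds to get
\[ \ell(y)^{-\frac12-\frac1p}|u(s,y)|\leq2[\mc Ma(s)]^{\frac2p}\|a\|_{L^2}^{1-\frac2p}. \]
Now use the boundedness of $\mc M$ on $L^2$. The last estimate follows from
$\|\ell^\gamma\|_{L^q}^q\leq2e\,\Gamma(\gamma q+1)$.
\end{proof}

\section{The equation with a potential}

\begin{lemma}\label{lem:wp}
Let $V\in L^1_{\rm loc}(-1,1)$, $(f,g)\in\mc H$, and $F\in\mc N$. Then
Eq.~\eqref{eq:main} has a unique solution $u$. If $V$ is admissible, then
$|u|\leq Ce^{Cs}\ell N$ and $\mb u\in C([0,\infty),\mc H)$. If $V\in L^1(-1,1)$
and the solution $u^0$ of the problem without potential is bounded, then
$|u|\leq e^{Cs}\|u^0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The problem is equivalent to Eq.~\eqref{eq:dA} with $F-Vu$ in place of $F$. The
domain of integration there is a compact subset of $[0,\infty)\times(-1,1)$,
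and the term containing $Vu$ is bounded by $\frac12\int_0^s\int|Vu|\,dz\,ds'$.
Thus Picard iteration gives a unique continuous solution. Running the iteration
in the norms $\|u(s,\cdot)/\ell\|_{L^\infty}$ and $\|u(s,\cdot)\|_{L^\infty}$
gives the two growth bounds. The regularity of $\mb u$ follows from Lemma
\ref{lem:free}, because $Vu\in L^1_yL^2_s$ on compact sets and, for admissible
$V$, on $[0,T]\times(-1,1)$.
\end{proof}

The next lemma localizes the problem. It needs no spectral information.

\begin{lemma}\label{lem:loc}
Let $V$ be admissible. There is a $y_*\in(0,1)$ such that every solution of
Eq.~\eqref{eq:main} with
$B:=\sup_{|y|\leq y_*}\|u(\cdot,y)\|_{L^2(0,\infty)}<\infty$ has a majorant of
size $O(N+B)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wp}, $A_T:=\sup_y\ell(y)^{-1}\|u(\cdot,y)\|_{L^2(0,T)}$ is
finite. For $s\leq T$, $u$ agrees with the free solution with source
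$F-1_{[0,T]}Vu$. Lemma \ref{lem:free} therefore gives
\[ A_T\leq B+C\Big(N+B\|V\|_{L^1}+A_T\int_{|y|>y_*}|V|\ell\,dy\Big) \]
with an absolute constant $C$. For $y_*$ close to $1$ we can absorb the last
term, and $A_T\lesssim N+B$ uniformly in $T$. Hence
$\|Vu\|_{\mc N}\lesssim N+B$, and Lemma \ref{lem:free} applies with $T=\infty$.
\end{proof}

\section{The Green function}

\subsection{Jost solutions}
In terms of $\psi=(1-y^2)^{\lambda/2}\phi$, the equation $P(\lambda)\phi=0$ reads
$-\partial_x^2\psi+U\psi=-\lambda^2\psi$. Its Jost solutions are
$\psi_\pm=e^{\mp\lambda x}m_\pm(x,\lambda)$, where
\begin{equation}\label{eq:volt}
m_+(x,\lambda)=1+\int_x^\infty k_\lambda(x'-x)U(x')m_+(x',\lambda)dx',\qquad
k_\lambda(\sigma):=\int_0^\sigma e^{-2\lambda\sigma'}d\sigma',
\end{equation}
and $m_-$ is defined by reflection. Note that
$\partial_xm_+=-\int_x^\infty e^{-2\lambda(x'-x)}Um_+dx'$ and
$|k_\lambda(\sigma)|\leq\min\{\sigma,|\lambda|^{-1}\}$ for $\Re\lambda\geq0$. We set
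\[ \varphi_\pm:=(1\pm y)^{-\lambda}m_\pm,\qquad
w(\lambda):=\psi_+\partial_x\psi_--\psi_-\partial_x\psi_+,\qquad
I_j(x):=\int_x^\infty(x'-x)^j|U(x')|dx', \]
so that $P(\lambda)\varphi_\pm=0$. Volterra iteration gives the following
standard facts \cite{DeiTru79}, and their analogues for $m_-$.

If $V\in L^1$, then $m_+$ and $\partial_xm_+$ are holomorphic in $\Re\lambda>0$.
For each such $\lambda$, $m_+$ is bounded and $\partial_xm_+\in L^1\cap L^\infty(\R)$.
For $|\lambda|\geq1$ we have $m_+=1+O(|\lambda|^{-1})$ uniformly in $x\in\R$, and
$w(\lambda)=2\lambda+O(1)$. If $V$ is admissible, then $m_+$ and $\partial_xm_+$
are continuous in $\Re\lambda\geq0$, and on each half-line $x\geq-R$ we have,
uniformly in $\lambda$,
\begin{equation}\label{eq:jost}
|m_+-1|\lesssim I_1(x),\qquad|\partial_xm_+|\lesssim I_0(x).
\end{equation}
Here $I_0$ is integrable on $(-R,\infty)$, since its integral is $I_1(-R)$.

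\begin{lemma}\label{lem:zeros}
For admissible $V$ we have $\Sigma_V=\{\lambda:\Re\lambda\geq0,\ w(\lambda)=0\}$.
In particular, $\Sigma_V$ is compact.
\end{lemma}

\begin{proof}
If $w(\lambda)=0$, then $\varphi_+$ is a multiple of $\varphi_-$ and has finite
energy by Eq.~\eqref{eq:jost}. Conversely, let $\phi$ be a solution of finite
energy. The Wronskian
$(1-y^2)^\lambda(\phi\,\partial_x\varphi_+-\varphi_+\partial_x\phi)$ is constant.
As $x\to\infty$ we have $\phi=O(x^{1/2})$ and $\partial_x\varphi_+=O(x^{-1})$,
while $\partial_x\phi\in L^2(\R)$. So the Wronskian vanishes and $\phi$ is a
multiple of $\varphi_+$. Likewise, it is a multiple of $\varphi_-$.
\end{proof}

\subsection{Behavior near the spectrum}
Let $V$ be admissible and $\lambda\in\Sigma_V$. We fix a point
$y_\lambda=\tanh x_\lambda$ with $\varphi_+(y_\lambda,\lambda)\neq0$. For $\mu$
near $\lambda$, always with $\Re\mu\geq0$, we set
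\[ \theta_\pm(y,\mu):=\frac{\varphi_\pm(y,\mu)}{\varphi_\pm(y_\lambda,\mu)},\qquad
M_\pm(\mu):=\frac{\partial_x\psi_\pm(x_\lambda,\mu)}{\psi_\pm(x_\lambda,\mu)}. \]
Then $w=(\psi_+\psi_-)(x_\lambda,\cdot)(M_--M_+)$. Comparing Cauchy data at
$y_\lambda$, we obtain
\begin{equation}\label{eq:theta}
\theta_+(y,\mu)-\theta_-(y,\mu)=O(|w(\mu)|)\quad\text{locally uniformly in }y.
\end{equation}

\begin{lemma}\label{lem:lip}
Let $\lambda\in\Sigma_V\cap i\R$. Then $M_\pm(\mu)-M_\pm(\lambda)$ and $w(\mu)$
are $O(|\mu-\lambda|)$. If $\lambda=0$ and
$\psi_+(\cdot,0)=\gamma\psi_-(\cdot,0)$, then $w(\mu)/\mu\to\gamma+\gamma^{-1}$
as $\mu\to0$.
\end{lemma}

\begin{proof}
Let $\nu(x):=m_+(x,\mu)m_+(x,\lambda)$ and $\Re\mu>0$. Green's identity and an
integration by parts yield
\begin{align*}
\psi_+(x_\lambda,\mu)&\psi_+(x_\lambda,\lambda)[M_+(\mu)-M_+(\lambda)]
=-(\mu^2-\lambda^2)\int_{x_\lambda}^\infty e^{-(\mu+\lambda)x}\nu\,dx\\
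&=-(\mu-\lambda)\Big[e^{-(\mu+\lambda)x_\lambda}\nu(x_\lambda)
+\int_{x_\lambda}^\infty e^{-(\mu+\lambda)x}\partial_x\nu\,dx\Big].
\end{align*}
By Eq.~\eqref{eq:jost} and dominated convergence, the last bracket is continuous
up to $\Re\mu=0$. For $\mu=\lambda=0$ it equals $\nu(\infty)=1$. The same holds
for $M_-$ with the opposite sign. Since $M_+(\lambda)=M_-(\lambda)$, the claims
follow.
\end{proof}

\begin{proposition}\label{prop:order}
Let $V$ be as in Theorem \ref{thm:main}. Then $\Sigma_V$ is finite. For each
$\lambda\in\Sigma_V$ there are $n=n(\lambda)\in\N$ and functions
$\phi_{\lambda,k}\in W^{1,1}(-1,1)$ of finite energy such that, with
$\Phi_\lambda(y,\mu):=\sum_{k=0}^{n-1}(\mu-\lambda)^k\phi_{\lambda,k}(y)$,
\begin{equation}\label{eq:order}
|w(\mu)|\simeq|\mu-\lambda|^n,\qquad
\theta_\pm(y,\mu)=\Phi_\lambda(y,\mu)+O(|\mu-\lambda|^n)
\end{equation}
as $\mu\to\lambda$, locally uniformly in $y$. In case {\rm(A)}, the only possible
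imaginary point of $\Sigma_V$ is $0$, and it has $n=1$.
\end{proposition}

\begin{proof}
It suffices to find $n$ and the $\phi_{\lambda,k}$. Indeed, Eq.~\eqref{eq:order}
then shows that the compact set $\Sigma_V$ consists of isolated points.

If $\Re\lambda>0$, let $n$ be the order of the zero of $w$. By
Eq.~\eqref{eq:theta}, the first $n$ Taylor coefficients of $\theta_+$ and
$\theta_-$ at $\lambda$ agree, and we call them $\phi_{\lambda,k}$. We apply
Cauchy's estimates to Eq.~\eqref{eq:jost}, using $\theta_\pm$ for $\pm x\geq0$.
This gives $\partial_x\phi_{\lambda,k}\in L^1\cap L^\infty(\R)$, which implies
the stated regularity. Case (C) is thereby settled.

Assume (A) and let $\lambda=i\omega\in\Sigma_V$, so $\psi_+=\gamma\psi_-$. The
function $\Im(\overline{\psi_+}\partial_x\psi_+)$ is constant, with limits
$-\omega$ at $+\infty$ and $|\gamma|^2\omega$ at $-\infty$. Hence $\omega=0$, and
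$\gamma$ is real. Lemma \ref{lem:lip} gives $|w(\mu)|\simeq|\mu|$. It also shows
that the Cauchy data of $\theta_\pm$ at $y_\lambda$ change by $O(|\mu|)$. So
Eq.~\eqref{eq:order} holds with $n=1$ and $\phi_{0,0}=\theta_+(\cdot,0)$, which
has the stated regularity by Eq.~\eqref{eq:jost}.

Assume (B) and let $\Re\lambda=0$. The Neumann series for Eq.~\eqref{eq:volt}
involves the products $\prod_{i=1}^lk_\mu(x_i-x_{i-1})$ with
$x=x_0<\dots<x_l$. Such a product is the Laplace transform of a positive measure
on $[0,2(x_l-x)]$ of mass at most $\prod_i(x_i-x)$. Summing the series, and the
analogous one for $\partial_xm_+$, we find for $j\geq1$ that
\[ |\partial_\mu^jm_+|\leq2^je^{I_1}I_{j+1},\qquad
|\partial_\mu^j\partial_xm_+|\leq2^j\big(I_j+I_0e^{I_1}I_{j+1}\big). \]
From $\sigma^j\leq\delta^{-2j}(2j)!\,e^{\delta\sqrt\sigma}$ we get
$I_j\leq C^{j+1}(j!)^2$ on half-lines $x\geq-R$. Thus $m_\pm$ and $w$ are smooth
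in $\mu$ up to the imaginary axis, and $|w^{(j)}|\leq C^{j+1}(j!)^2$ near
$\lambda$. If all derivatives of $w$ vanished at $\lambda$, Taylor's formula
would give
\[ |w(\mu)|\leq\inf_jC^{j+1}j!\,|\mu-\lambda|^j\lesssim e^{-c/|\mu-\lambda|}. \]
Then $\log|w|$ would not be locally integrable on $i\R$. This is impossible,
since $w(\mu)/(1+\mu)$ is bounded, holomorphic, and nontrivial in the right
half-plane \cite[Chapter II]{Gar81}. So $w$ vanishes to some finite order $n$.
We conclude as for $\Re\lambda>0$, with the above bounds in place of Cauchy's
estimates; note that each $I_j$ is integrable on $(-R,\infty)$.
\end{proof}

Since $P(\mu)\theta_+=0$, Eq.~\eqref{eq:order} shows that the polynomial
$\mu\mapsto P(\mu)\Phi_\lambda(\cdot,\mu)$, with distributional coefficients,
vanishes to order $n$ at $\lambda$. This is the Jordan chain property.
Explicitly,
\begin{equation}\label{eq:chain}
P(\mu)\Phi_\lambda(\cdot,\mu)=(\mu-\lambda)^n\chi_\lambda+(\mu-\lambda)^{n+1}\phi_{\lambda,n-1},
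\end{equation}
where $\chi_\lambda:=(2\lambda+1+2y\partial_y)\phi_{\lambda,n-1}+\phi_{\lambda,n-2}\in L^1(-1,1)$
and $\phi_{\lambda,-1}:=0$.

\subsection{Bounds on the Green function}
With $y_>:=\max\{y,z\}$ and $y_<:=\min\{y,z\}$, we set
\[ G(y,z,\mu):=\frac{(1-z^2)^\mu\varphi_+(y_>,\mu)\varphi_-(y_<,\mu)}{w(\mu)}
=\frac{e^{-\mu\tau(y,z)}m_+(y_>,\mu)m_-(y_<,\mu)}{w(\mu)}. \]
Let $V,H\in L^1(-1,1)$ and let $\Re\mu$ be large. By variation of constants,
$\int G(\cdot,z,\mu)H(z)dz$ is a bounded solution of $P(\mu)\phi=H$. It is the
only solution that is $O(\ell)$, because $m_\pm$ are close to $1$ and so
$\varphi_\pm$ grows like $(1\pm y)^{-\Re\mu}$ as $y\to\mp1$.

\begin{lemma}\label{lem:G}
Let $V$ be as in Theorem \ref{thm:main} and let $y_*<1$ be at least
$|y_\lambda|$ for all $\lambda\in\Sigma_V$. Uniformly in $|y|\leq y_*$,
$z\in(-1,1)$, and $\mu\notin\Sigma_V$ with $\Re\mu>0$, we have
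$|G(y,z,\mu)|\lesssim|w(\mu)|^{-1}$. For $\mu$ near $\lambda\in\Sigma_V$ we also
have
\[ |G(y,z,\mu)-\Phi_\lambda(y,\mu)G(y_\lambda,z,\mu)|\lesssim1. \]
\end{lemma}

\begin{proof}
The first bound follows from Eq.~\eqref{eq:jost}, since $y_>\geq-y_*$,
$y_<\leq y_*$, and $\tau\geq0$. By Eq.~\eqref{eq:order},
$\theta_\pm=\Phi_\lambda+O(|w|)$ on $[-y_*,y_*]$. If $\pm z>y_*$, then
$G(y,z,\mu)=\theta_\mp(y,\mu)G(y_\lambda,z,\mu)$, and the second bound follows
from the first. If $|z|\leq y_*$, then
\[ G(y,z,\mu)=\frac{(1-z^2)^\mu(\varphi_+\varphi_-)(y_\lambda,\mu)}{w(\mu)}
\Phi_\lambda(y,\mu)\Phi_\lambda(z,\mu)+O(1), \]
and we use $\Phi_\lambda(y_\lambda,\mu)=1$.
\end{proof}

\section{Strichartz estimates}

\noindent We now prove Theorem \ref{thm:main}. Part (1) is contained in
Proposition \ref{prop:order}, and part (4) follows from part (3) by Lemma
\ref{lem:maj}. We fix $y_*$ so close to $1$ that Lemmas \ref{lem:loc} and
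\ref{lem:G} both apply. A hat denotes the Laplace transform in $s$.

\subsection{Reduction to zero data}
Let $u^0$ solve $\Box u^0=F$ with data $(f,g)$, and define $d(s)$ by
\[ d''+2d'+d=u^0(\cdot,0),\qquad d(0)=d'(0)=0. \]
Then $d'$ solves the same equation with right-hand side $\partial_su^0(\cdot,0)$
and data $(0,f(0))$. By Lemma \ref{lem:free},
$\|d'\|_{L^2}+\|d''\|_{L^2}\lesssim N$. The function $u^1:=u^0-d$ has data
$(f,g)$ and satisfies $\Box u^1=F-d''-d'$ and $u^1(\cdot,0)=d''+2d'$. So it has a
majorant of size $O(N)$, again by Lemma \ref{lem:free}. The difference
$v:=u-u^1$ has zero data and
\[ (\Box+V)v=H:=d''+d'-Vu^1,\qquad\|H\|_{L^1_yL^2_s}\lesssim N, \]
by Lemma \ref{lem:maj} and admissibility. For large $\Re\mu$, Lemma
\ref{lem:wp} shows that $\widehat v(\mu,\cdot)$ exists and is $O(\ell)$. It
solves $P(\mu)\widehat v=\widehat H$, and thus
\begin{equation}\label{eq:vhat}
\widehat v(\mu,y)=\int_{-1}^1G(y,z,\mu)\widehat H(\mu,z)dz.
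\end{equation}

We will use the following observation. Let $\Gamma(z,\mu)$ be measurable,
uniformly bounded, and holomorphic in $\Re\mu>0$. By Minkowski's inequality and
Plancherel's theorem,
\begin{equation}\label{eq:PW}
\sup_{\epsilon>0}\Big\|\int_{-1}^1\Gamma(z,\epsilon+i\omega)\widehat H(\epsilon+i\omega,z)dz\Big\|_{L^2_\omega}
\lesssim\|\Gamma\|_{L^\infty}N.
\end{equation}
By the Paley-Wiener theorem, $\int\Gamma\widehat H\,dz$ is then the Laplace
transform of a function with $L^2(0,\infty)$ norm $O(\|\Gamma\|_{L^\infty}N)$.

\subsection{Construction of the amplitudes}
Let $n_*:=\sum_{\lambda\in\Sigma_V}n(\lambda)$. By Hermite interpolation, for
each $\lambda\in\Sigma_V$ there is a rational function $r_\lambda$, with
numerator of degree less than $n_*$ and denominator $(1+\mu)^{2n_*}$, such that
\[ r_\lambda(\mu)=\delta_{\lambda\lambda'}+O(|\mu-\lambda'|^{n(\lambda')})
\quad\text{at every }\lambda'\in\Sigma_V. \]
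We define $e_\lambda$ by
$\widehat e_\lambda(\mu):=r_\lambda(\mu)\widehat v(\mu,y_\lambda)$. Since
$r_\lambda=O(|\mu|^{-n_*-1})$, $e_\lambda$ is the convolution of
$v(\cdot,y_\lambda)$ with a smooth kernel that vanishes to order $n_*$ at $0$.
Hence $e_\lambda\in C^{n_*+1}$ and $e_\lambda^{(j)}(0)=0$ for $j\leq n_*$. Let
$h_\lambda:=(\partial_s-\lambda)^{n(\lambda)}e_\lambda$. By Eq.~\eqref{eq:order}
and Lemma \ref{lem:G}, the kernel
\[ (1+\mu)(\mu-\lambda)^{n(\lambda)}r_\lambda(\mu)G(y_\lambda,z,\mu) \]
is bounded in $\Re\mu>0$, so its singularities there are removable.
Eqs.~\eqref{eq:vhat} and \eqref{eq:PW} give
\begin{equation}\label{eq:h}
\|h_\lambda\|_{H^1(0,\infty)}\lesssim N.
\end{equation}

For a function $c(s)$ we write
$v_\lambda[c]:=\sum_k(\partial_s-\lambda)^kc\,\phi_{\lambda,k}$. The Laplace
transform of $v-\sum_\lambda v_\lambda[e_\lambda]$ is given by
Eq.~\eqref{eq:vhat} with $G$ replaced by
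\[ G(y,z,\mu)-\sum_{\lambda\in\Sigma_V}r_\lambda(\mu)\Phi_\lambda(y,\mu)G(y_\lambda,z,\mu). \]
This kernel is bounded for $|y|\leq y_*$ and $\Re\mu>0$. Near $\Sigma_V$, this
follows from Lemma \ref{lem:G} and the choice of $r_\lambda$. Elsewhere,
$1/w$ and $r_\lambda\Phi_\lambda$ are bounded. Thus Eq.~\eqref{eq:PW} yields
\begin{equation}\label{eq:locL2}
\sup_{|y|\leq y_*}\Big\|\Big(v-\sum_{\lambda\in\Sigma_V}v_\lambda[e_\lambda]\Big)(\cdot,y)\Big\|_{L^2(0,\infty)}\lesssim N.
\end{equation}

\subsection{Conclusion of the proof}
If $\Re\lambda=0$, we set $c_\lambda:=e_\lambda$. If $\Re\lambda>0$, we set
$c_\lambda:=e_\lambda-e_\lambda^\flat$, where, with $n=n(\lambda)$,
\[ e_\lambda^\flat(s):=-\int_s^\infty\frac{(s-s')^{n-1}}{(n-1)!}e^{\lambda(s-s')}h_\lambda(s')ds'. \]
Then $\|e_\lambda^\flat\|_{H^{n+1}(0,\infty)}\lesssim N$ by Eq.~\eqref{eq:h}, and
$(\partial_s-\lambda)^nc_\lambda=0$. The initial values of $c_\lambda$ are those
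of $-e_\lambda^\flat$ and hence $O(N)$. So all $c_\lambda$ have the properties
stated in part (2).

Let $\widetilde v:=v-\sum_\lambda v_\lambda[c_\lambda]$. Its data are $O(N)$ in
$\mc H$, and by Eq.~\eqref{eq:chain},
\[ (\Box+V)\widetilde v=H-\sum_{\lambda\in\Sigma_V\cap i\R}
\big[h_\lambda\chi_\lambda+(h_\lambda'-\lambda h_\lambda)\phi_{\lambda,n(\lambda)-1}\big]. \]
By Eq.~\eqref{eq:h}, the right-hand side is $O(N)$ in $L^1_yL^2_s$. By
Eq.~\eqref{eq:locL2} and the bound on $e_\lambda^\flat$, we have
$\|\widetilde v(\cdot,y)\|_{L^2}\lesssim N$ for $|y|\leq y_*$. Lemma
\ref{lem:loc} now provides a majorant of $\widetilde v$ of size $O(N)$. Since
$\widetilde u=u^1+\widetilde v$, Theorem \ref{thm:main} is proved. \qed

\begin{remark}\label{rem:parity}
Let $V$ be even. Then $\varphi_-(y,\mu)=\varphi_+(-y,\mu)$, and
Eq.~\eqref{eq:order} gives
$\Phi_\lambda(-y,\mu)=\gamma(\mu)\Phi_\lambda(y,\mu)$ modulo $(\mu-\lambda)^n$
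for a scalar polynomial $\gamma$. Reflecting twice yields $\gamma^2=1$, hence
$\gamma=\pm1$, modulo $(\mu-\lambda)^n$. So each chain is entirely even or
entirely odd. For odd data and $F=0$ we may take the odd part of
Eq.~\eqref{eq:dec}, which discards the even chains. The odd eigenvalues are
those considered in \cite[Section 5.2]{DonGlo20}. If none of them is imaginary,
only the growing modes and the radiation remain.
\end{remark}

\section{Optimality}

\noindent In this section we prove Theorem \ref{thm:sharp}.

\subsection{A necessary condition}
We test the estimates with long incoming wave trains.

\begin{lemma}\label{lem:nec}
Let $V\in L^1(-1,1)$ and $p\in[1,\infty]$. Suppose that Eq.~\eqref{eq:K} with
$q=1$ holds, with a finite constant, on a closed subspace $\mc H_0\subset\mc H$
of finite codimension. Fix $\omega\in\R$, $y_1=\tanh x_1\geq0$, and an interval
$J\subset(-1,y_1)$. For $\lambda=\epsilon+i\omega$ and small $\epsilon>0$, assume
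that $m_+$ and $\partial_xm_+$ are uniformly bounded on $x\geq x_1$, and that
$\Re m_+\geq\frac12$ for $x\geq x_1+\epsilon^{-1}$. Then, as $\epsilon\to0$,
\[ \dist_{L^1(J)}(\varphi_-(\cdot,\lambda),\mc E)\lesssim\epsilon^{\frac1p-\frac12}|w(\lambda)|. \]
\end{lemma}

By Eq.~\eqref{eq:jost}, the assumptions on $m_+$ always hold for admissible $V$.

\begin{proof}
Let $\mc D$ be the space of all $f$ that vanish for $x\leq x_1$ and for which
$\partial_xf$ is bounded with compact support. We identify $f$ with $(f,0)$. For
$f\in\mc D$ the free solution is bounded, so $u=u_{f,0}$ is $O(e^{Cs})$ by Lemma
\ref{lem:wp}. For large $\Re\mu$ we have $P(\mu)\widehat u=2yf'+(\mu+1)f$. The
Green function then gives
$w(\mu)\widehat u(\mu,\cdot)=\rho(\mu,f)\varphi_-(\cdot,\mu)$ on $J$, where
\begin{align*}
\rho(\mu,f)&:=\int_{y_1}^1(1-y)^\mu m_+[2yf'+(\mu+1)f]dy\\
&=\int_{x_1}^\infty(1-y)^\mu\big[(1+y)m_+\partial_xf+(1-y)f\,\partial_xm_+\big]dx
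\end{align*}
by an integration by parts. Let $\pi$ be the quotient map onto
$L^1(J)/\mc E|_J$. If $f\in\mc D\cap\mc H_0$, then $\pi u\in L^p_s$, so its
Laplace transform is holomorphic in $\Re\mu>0$. Analytic continuation and
H\"older's inequality give
\begin{equation}\label{eq:rho}
|\rho(\lambda,f)|\,\|\pi\varphi_-(\cdot,\lambda)\|\lesssim
|w(\lambda)|\,\epsilon^{\frac1p-1}\|(f,0)\|_{\mc H}.
\end{equation}

Define $f_\epsilon\in\mc D$ by
$\partial_xf_\epsilon=\epsilon^{1/2}(1-y)^{-i\omega}1_{[x_1+1/\epsilon,\,x_1+2/\epsilon]}(x)$.
It has norm $1$. Since $1-y\geq e^{-2x}$, the first term in
$\rho(\lambda,f_\epsilon)$ has real part $\gtrsim\epsilon^{-1/2}$, while the
second is $O(1)$.

It remains to correct $f_\epsilon$ so that it lies in $\mc H_0$. Choose a
finite-dimensional space $\mc D_0\subset\mc D$ that is mapped bijectively onto
the image of $\mc D$ in $\mc H/\mc H_0$. Since $f_\epsilon\rightharpoonup0$,
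there are $\widetilde f_\epsilon\in\mc D_0$ with
$f_\epsilon-\widetilde f_\epsilon\in\mc H_0$ and $\widetilde f_\epsilon\to0$. The
functionals $\rho(\lambda,\cdot)$ are uniformly bounded on $\mc D_0$. Inserting
$f_\epsilon-\widetilde f_\epsilon$ into Eq.~\eqref{eq:rho} proves the claim.
\end{proof}

\subsection{The exponents and the modulation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
As $\omega\to\infty$, the functions
$\varphi_-(y,i\omega)=(1-y)^{-i\omega}+O(\omega^{-1})$ tend to zero weakly, but
not strongly, in $L^1(-1,0)$. So we can fix $\omega$ such that
$\varphi_-(\cdot,i\omega)\notin\mc E|_{(-1,0)}$. For $p<2$ this contradicts the
conclusion of Lemma \ref{lem:nec}. Hence $K_{p,1}(\mc E)=\infty$, and the same
follows for all $q$.

Next, let $L$ be large and take the data with $f(0)=0$, $\eta_-=0$, and
$\eta_+=L^{-1/2}1_{[2L,3L]}$. Their norm is $2^{-1/2}$. The free solution
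satisfies $0\leq u^0\leq\frac12L^{1/2}$, and it equals $\frac12L^{1/2}$ where
$\xi_+\geq3L$. Both $u^0$ and $u$ vanish where $\xi_+\leq2L$. So for $s\leq L$
they are supported in $1-y\leq e^{-L}$, and Eq.~\eqref{eq:dA} gives
\[ \sup_{s\leq L,\,y}|u-u^0|\leq\frac12\int_{\ell\geq L}|V|\ell\,dy\cdot\sup_{s\leq L,\,y}|u|. \]
The integral tends to zero as $L\to\infty$. Hence, for $L\geq L_0$, we have
$|u|\geq\frac14L^{1/2}$ whenever $s\leq L$ and $1-y\leq e^{-3L}$.

Increasing $L_0$, we may also assume that
$\|\phi\|_{L^\infty}\lesssim\|\phi\|_{L^1(-1,1-e^{-L})}$ for $\phi\in\mc E$, since
$\dim\mc E<\infty$. By the support property,
$\|\phi\|_{L^\infty}\lesssim\|u(s,\cdot)-\phi\|_{L^q}$ for $s\leq L$, and thus
$\|u(s,\cdot)\|_{L^q}\lesssim\dist_{L^q}(u(s,\cdot),\mc E)$. Consequently,
\[ K_{p,q}(\mc E)\gtrsim L^{\frac12+\frac1p}e^{-3L/q}. \]
We take $L=L_0q$ if $q<\infty$, and let $L\to\infty$ if $q=\infty$.
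\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $i\omega\in\Sigma_V$ and suppose that the bound holds on a closed subspace
of finite codimension. Lemma \ref{lem:nec} with $\mc E=\{0\}$ gives
$|w(\epsilon+i\omega)|\gtrsim\epsilon^{\frac12-\frac1p}\geq\epsilon^{\frac12}$.
This contradicts Lemma \ref{lem:lip}.
\end{proof}

\subsection{The decay of the potential}
Let $V\in L^1$. An eigenvalue $-\lambda^2$ of $-\partial_x^2+U$ with
$\Re\lambda>0$ produces the finite-energy solution
$e^{\lambda s}\varphi_+(y,\lambda)$. For distinct $\lambda$ these solutions are
linearly independent, and so are their data. If there are infinitely many, their
data cannot all lie in $\mc E\times\mc E$. One of them then moves away from
$\mc E$ exponentially, and $K_{p,q}(\mc E)=\infty$ for all $p,q$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
By symmetry we may assume that $U\leq0$ on $[R,\infty)$ and
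$\int_R^\infty x|U|dx=\infty$ for some $R\geq0$. By the preceding observation we
may also assume that $-\partial_x^2+U$ has only finitely many negative
eigenvalues. After increasing $R$, we then have
\begin{equation}\label{eq:pos}
\int_R^\infty|U||\psi|^2dx\leq\int_R^\infty|\partial_x\psi|^2dx
\quad\text{for all }\psi\in H^1_0(R,\infty),
\end{equation}
as otherwise there would be infinitely many disjointly supported test functions
on which the quadratic form is negative. Testing with approximations of
$x'\mapsto\min\{x'-R,x-R\}$ gives Hille's bound $I_0(x)\leq(x-R)^{-1}$
\cite{Hil48}.

Let $\lambda=\epsilon>0$. By Eq.~\eqref{eq:pos}, $\psi_+$ has no zero in
$[R,\infty)$. Eq.~\eqref{eq:volt} then shows that on this half-line
\[ 0<m_+\leq1,\qquad0\leq\partial_xm_+\leq\|U\|_{L^1},\qquad
1-m_+\leq\frac{I_0(x)}{2\epsilon}\leq\frac1{2\epsilon(x-R)}. \]
So the assumptions on $m_+$ in Lemma \ref{lem:nec} hold for $\omega=0$ and any
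$x_1\geq R$. Since $m_+$ is nondecreasing, Eq.~\eqref{eq:volt} also gives
$m_+(x,\epsilon)\int_x^\infty k_\epsilon(x'-x)|U(x')|dx'\leq1$. The integral
tends to infinity as $\epsilon\to0$. Hence $\psi_+\to0$ uniformly on $[R,R+1]$
and, by the differential equation, $\partial_x\psi_+(R,\epsilon)\to0$. With
$\nu_\epsilon:=|\psi_-(R,\epsilon)|+|\partial_x\psi_-(R,\epsilon)|$ we conclude
that $w(\epsilon)=o(\nu_\epsilon)$.

Let $\mc Z$ be the space of solutions of $\partial_x^2\psi=U\psi$ on
$(R,\infty)$. By Eq.~\eqref{eq:pos}, a nontrivial real $\psi\in\mc Z$ is
eventually of one sign, say positive. It is then eventually concave and
nondecreasing, with $\partial_x\psi\geq\psi I_0$. Since $I_0$ is not integrable,
$\psi$ is unbounded. Thus $\mc Z\cap\mc E=\{0\}$ on $(\tanh R,1)$. Both spaces
are finite-dimensional, so this remains true on $J:=(\tanh R,y_1)$ if $y_1$ is
close to $1$.

Along a sequence $\epsilon\to0$, the functions
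$\varphi_-(\cdot,\epsilon)/\nu_\epsilon$ converge on $J$ to a nontrivial element
of $\mc Z$. Hence
$\dist_{L^1(J)}(\varphi_-(\cdot,\epsilon),\mc E)\gtrsim\nu_\epsilon$ along this
sequence. If $K_{2,1}(\mc E)$ were finite, Lemma \ref{lem:nec} would give
$\nu_\epsilon\lesssim|w(\epsilon)|=o(\nu_\epsilon)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(4)]
Fix $\alpha\in(\beta,\frac12)$. We use the following theorem of Pavlov
\cite{Pav67}, see also \cite[Section 1]{FraLapSaf16}. There are a real $U_0$
with $|U_0(x)|\leq Ce^{-cx^\alpha}$ and a $\sigma\in\C$ such that
$-\partial_x^2+U_0$ on $L^2(0,\infty)$, with the boundary condition
$\partial_x\chi(0)=\sigma\chi(0)$, has infinitely many eigenvalues accumulating
at a positive number.

We transfer this example to the line by a Darboux transformation. The number
$\sigma$ is not real, because a self-adjoint operator of this kind has no
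positive eigenvalues. For a solution $\chi$ with real spectral parameter that
satisfies the boundary condition, $\Im(\overline\chi\partial_x\chi)$ is the
nonzero constant $|\chi(0)|^2\Im\sigma$. Hence all eigenvalues are nonreal. For
the same reason, the solution $\psi$ of $-\partial_x^2\psi+U_0\psi=-\psi$ with
Cauchy data $(1,\sigma)$ has no zeros and does not decay. So
$\vartheta:=\partial_x\psi/\psi\to1$ as $x\to\infty$. The Riccati equation
$\partial_x(\vartheta-1)=U_0-(\vartheta+1)(\vartheta-1)$ then yields
$|\vartheta-1|\lesssim e^{-c'x^\alpha}$.

Let $U$ be the even extension of $U_0-2\partial_x\vartheta=2(\vartheta^2-1)-U_0$.
Then $\int|V|e^{\ell^\beta}dy<\infty$. If $\chi$ is one of Pavlov's
eigenfunctions, then $\partial_x\chi-\vartheta\chi$ is nontrivial, is square
integrable, vanishes at $0$, and solves the eigenvalue equation for $U$ with the
same eigenvalue. Its odd extension is an eigenfunction of $-\partial_x^2+U$ on
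$\R$. Thus there are infinitely many eigenvalues $-\lambda^2$ with
$\Re\lambda>0$, and the observation at the beginning of this subsection
finishes the proof.
\end{proof}

\end{document}
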